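\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, mathtools}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\BK}{\mathbf{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cmax}{\mathrm{C}^*_{\max}}
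\newcommand{\cenv}{\mathrm{C}^*_{\textup{env}}}
\newcommand{\TF}{\mathcal{T}_{\mathrm{c}}^{\mathrm{F}}}
\newcommand{\Jfd}{J_{\mathrm{fd}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ol}{\overline}
\newcommand{\foral}{\text{ for all }}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}

\begin{document}

\title[Extension of coactions to the C*-envelope]{On the extension of coactions by discrete groups to the C*-envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the discrete groups all of whose coactions on operator algebras extend to the C*-envelope.
Every free-by-amenable group has this property, whereas a Kazhdan group has it if and only if its full C*-algebra is residually finite-dimensional.
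In particular, there is a coaction by $\SL_3(\bZ)$ on a five-dimensional operator algebra that does not extend.
Hence the extension problem, which Brix, Bruce and Dor-On solved affirmatively for normal coactions, has a negative answer in general.
The same failure occurs for the universal Fock covariant tensor algebra of a product system.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The extension problem}

Most operator algebras that arise from semigroups, graphs or irreversible dynamics are graded by a discrete group $G$.
The grading of such an algebra $\fA$ is recorded by a coaction $\de \colon \fA \to \fA \otimes \cmax(G)$.
In order to compute the C*-envelope of $\fA$ through a gauge-invariant uniqueness theorem, one first needs to know that the C*-envelope is graded as well.
For an action this is immediate, since automorphisms of $\fA$ extend to $\cenv(\fA)$.
No such argument is available for a coaction, and the \emph{extension problem} asks whether $\de$ always extends to a $*$-homomorphism
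\begin{equation}\label{eq:problem}
\cenv(\fA) \stackrel{?}{\longrightarrow} \cenv(\fA) \otimes \cmax(G).
\end{equation}

The problem originates in the work of Dor-On and Katsoulis \cite{DK20} on tensor algebras of product systems, where $G$ is abelian and Pontryagin duality applies.
Dor-On, Kakariadis, Katsoulis, Laca and Li \cite{DKKLL22} worked around it by introducing the smallest C*-cover that does carry the coaction; thus (\ref{eq:problem}) asks whether their cover is the C*-envelope.
Sehnem \cite{Seh22} obtained an affirmative answer for the tensor algebra $\T_\la(X)^+$ in the Fock representation of any product system $X$, and left the general case open in \cite[Remark 5.2]{Seh22}.
The strongest result so far is due to Brix, Bruce and Dor-On \cite{BBD}.
They pose the problem for arbitrary coactions as the first question of their paper, and they prove that \emph{normal} coactions extend when $\fA$ has a selfadjoint contractive approximate identity.
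Coactions by amenable groups are normal, but every other group has non-normal coactions, and these are the ones that appear on universal algebras.
To our knowledge, the problem has not been decided for any non-amenable group.

We say that $G$ has the \emph{extension property} if (\ref{eq:problem}) exists for every coaction by $G$ on an operator algebra.
Our first aim is to express this property in terms of $G$ alone.
The method has points in common with the solution of the reduced Hao--Ng isomorphism problem for discrete actions by Kakariadis and Paraskevas \cite{KP}, who use two tests on a representation that has been twisted by the regular representation of a group.
To see that a relation $c = 0$ survives the twist, they apply a faithful conditional expectation to $c^*c$ and examine the outcome in the untwisted representation \cite[Proposition 4.5]{KP}.
To see that maximality survives, they read the off-diagonal corners of a maximal dilation $\rho$ from the $(1,1)$-entry of $\rho(s)^*\rho(s)$ \cite[Proposition 4.2]{KP}.
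We adapt the second test to the twist that a coaction provides.
Now the corners need not vanish, and instead of a conditional expectation we use slices along almost invariant vectors, which need not be faithful.
The new ingredient is to twist and dilate repeatedly.
The corners then form an increasing sequence, and such sequences turn out to be the only obstruction.

Fix a unitary representation $v$ of $G$ on a Hilbert space $K$ that is faithful on $\cmax(G)$, and write $a^{(n)}$ for the image of $a \in \cmax(G)$ under the representation $g \mapsto v_g^{\otimes n}$.
For selfadjoint $a, b \in \cmax(G)$ we write $a \prec b$ if there are selfadjoint operators $y_n \in \B(K^{\otimes n})$ such that
\begin{equation}\label{eq:prec}
a^{(n)} \leq y_n \leq b^{(n)}
\qand
y_n \otimes 1 \leq y_{n+1}
\foral n \geq 1.
\end{equation}
Let $\chi$ be the trivial character of $\cmax(G)$.

\medskip

\noindent
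{\bf Theorem A.} \emph{(Theorem \ref{T:char})
Let $G$ be a discrete group.
The following are equivalent:
\begin{enumerate}
\item $G$ has the extension property.
\item Every coaction by $G$ on a finite-dimensional commutative unital operator algebra extends to the C*-envelope.
\item If $a \prec b$, then $a \leq \chi(b) 1$.
\end{enumerate}}

\subsection{Free groups, Kazhdan groups and product systems}

The characterisation can be used in both directions.
Amenable traces rule out the obstruction, while property (T) produces it.
The arguments combine the minimal tensor product with the Kazhdan projection, in the spirit of Wassermann \cite{Was91} and Kirchberg \cite{Kir94}.
Thus the answer to the extension problem depends on the group, and the dividing line is not amenability.

\medskip

\noindent
{\bf Theorem B.} \emph{(Theorem \ref{T:positive}, Theorem \ref{T:kazhdan} and Corollary \ref{C:sl3})
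\begin{enumerate}
\item If $\cmax(G)$ is residually finite-dimensional, then $G$ has the extension property.
The extension property passes to subgroups, to directed unions and to extensions with amenable quotient.
In particular it holds for all free-by-amenable groups.
\item A Kazhdan group $G$ has the extension property if and only if $\cmax(G)$ is residually finite-dimensional.
\item There is a coaction by $\SL_3(\bZ)$ on a five-dimensional commutative unital operator algebra that does not extend to the C*-envelope.
\end{enumerate}}

\medskip

The failure also takes place in the setting where the problem arose.
Besides $\T_\la(X)^+$, a product system $X$ generates a nonselfadjoint algebra $\TF(X)^+$ inside its universal Fock covariant C*-algebra.
We use the characterisation of Fock covariance in \cite{KP} to compute this algebra for a family of examples, and we find that Sehnem's affirmative answer does not carry over to it.

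\medskip

\noindent
{\bf Theorem C.} \emph{(Theorem \ref{T:ps})
Let $G$ be a Kazhdan group.
The coaction by $G \times \bZ$ on $\TF(X)^+$ extends to the C*-envelope for every product system $X$ over $G \times \bZ_+$ if and only if $\cmax(G)$ is residually finite-dimensional.}

\medskip

The examples rely on the fact that full crossed products do not preserve injectivity.
In this respect they are related to the failure of the full Hao--Ng isomorphism, which is due to Dor-On and Thompson \cite{DT26} and to Mukohara and Suzuki \cite{MS26}; see Remark \ref{R:haong} for a comparison.

Section \ref{S:pre} collects the notation and the results that we quote.
In Section \ref{S:adm} we prove Theorem A, in a form that treats each unitary representation of $G$ separately.
In Section \ref{S:ext} we apply it to obtain Theorem B, and then we turn to product systems and Theorem C.

\section{Preliminaries}\label{S:pre}

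All groups are discrete, and $\otimes$ denotes the spatial tensor product.
We write $u_g$ for the generators of $\cmax(G)$ and $\Delta$ for the comultiplication $u_g \mapsto u_g \otimes u_g$.
A unitary representation of $G$ and its integrated form share the same symbol.
If $G_0$ is a subgroup of $G$, then $\cmax(G_0) \subseteq \cmax(G)$ canonically \cite[Proposition 2.5.8]{BrO08}.
For a vector $\xi$ we write $\omega_\xi$ for the functional $T \mapsto \sca{T\xi, \xi}$, and we write $E_{ij}$ for matrix units.

\subsection{Operator algebras}\label{Ss:opalg}

We refer to \cite{BL04} for the general theory.
Every C*-cover of an operator algebra $\fA$ admits a canonical $*$-epimorphism onto $\cenv(\fA)$ \cite{Ham79}.
Its kernel is the \emph{Shilov ideal}, i.e., the largest ideal whose quotient map is completely isometric on $\fA$.
In particular, a $*$-homomorphism of $\cenv(\fA)$ that is completely isometric on $\fA$ is injective.

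Suppose that $\fA$ is unital, with unit of norm one.
A \emph{representation} of $\fA$ is a unital completely contractive homomorphism $\rho \colon \fA \to \B(H)$.
A \emph{dilation} of $\rho$ is a representation on a larger Hilbert space whose compression to $H$ is $\rho$, and $\rho$ is \emph{maximal} if $H$ is reducing for all its dilations.
We will use the following results of Dritschel and McCullough \cite{DM05}; see also \cite{Arv08}.
\begin{enumerate}
\item Every representation of $\fA$ has a maximal dilation.
\item A maximal representation extends to a $*$-representation of $\cenv(\fA)$, and this is its only unital completely positive extension to $\cenv(\fA)$.
\end{enumerate}
We use the same symbol for the extension in (ii).
By dilating a completely isometric representation, we can always arrange that $\cenv(\fA) \subseteq \B(H)$ with the inclusion maximal on $\fA$.

If $\fA$ is not unital, then every completely contractive homomorphism of $\fA$ extends to a unital completely contractive homomorphism of the unitisation $\fA^1$ \cite{Mey01}.
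Moreover, $\cenv(\fA)$ is the C*-subalgebra of $\cenv(\fA^1)$ generated by $\fA$ \cite[Section 4.3]{BL04}.

\subsection{Coactions on operator algebras}\label{Ss:coact}

A \emph{coaction} by $G$ on $\fA$ is a completely contractive homomorphism $\de \colon \fA \to \fA \otimes \cmax(G)$ for which the spaces
\[
\fA_g := \{ s \in \fA \mid \de(s) = s \otimes u_g \}
\]
have dense linear span in $\fA$.
It is completely isometric, because $(\id \otimes \chi) \circ \de = \id$.
This is the notion used in \cite{BBD, DKKLL22}; see \cite[Section 2.1]{BBD}.
The coaction is \emph{normal} if $(\id \otimes \la) \circ \de$ is completely isometric, for the left regular representation $\la$.
An extension (\ref{eq:problem}) is unique when it exists, and it is then a coaction.

If $\fA$ is unital, then $\de(1)(s \otimes 1) = s \otimes 1$ for all $s \in \fA_g$ and $g \in G$, and so $\de$ is unital.
If $\fA$ is not unital, then $\de$ extends to a coaction on $\fA^1$.

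A \emph{letter of degree $g$} is an element of $\fA_g \cup (\fA_{g^{-1}})^*$ in $\cenv(\fA)$.
A product $s_k \cdots s_1$ of letters of degrees $g_k, \dots, g_1$ is a \emph{word of degree $g_k \cdots g_1$}.
We write $[\cenv(\fA)]_g$ for the closed linear span of the words of degree $g$; these spaces need not be linearly independent.
The C*-algebra
\[
\ca(\de(\fA)) \subseteq \cenv(\fA) \otimes \cmax(G)
\]
is the cover studied in \cite{DKKLL22}.
It is densely spanned by the elements $m \otimes u_g$, where $m$ is a word of degree $g$, and $\id \otimes \chi$ maps it onto $\cenv(\fA)$.

\subsection{Amenable traces and property (T)}\label{Ss:traces}

A tracial state $\tau$ on $\cmax(G)$ is \emph{amenable} if there is a state $\mu_\tau$ on $\cmax(G) \otimes \cmax(G)$ such that
\[
\mu_\tau(u_g \otimes u_h) = \tau(u_g u_h^*) \foral g, h \in G,
\]
see \cite{Kir94} and \cite[Theorem 6.2.7]{BrO08}.
A trace that factors through a nuclear quotient is amenable, and so is a weak*-limit of amenable traces.
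We write $\Jfd$ for the intersection of the kernels of the finite-dimensional $*$-representations of $\cmax(G)$.
Thus $\cmax(G)$ is residually finite-dimensional exactly when $\Jfd = (0)$.

A unitary representation $w$ is \emph{weakly mixing} if it has no non-zero finite-dimensional subrepresentation.
In this case $w \otimes w'$ has no non-zero invariant vector for any $w'$.
Indeed, such a vector is a Hilbert--Schmidt operator $T$ for which the compact operator $TT^*$ commutes with $w$.
By applying this to $w' \otimes \ol{\sigma}$ with $\sigma$ finite-dimensional, we see that $w \otimes w'$ is weakly mixing as well.
Consequently, if $z(w)$ denotes the projection onto the closed span of the finite-dimensional subrepresentations of an arbitrary $w$, then
\begin{equation}\label{eq:z}
z(w \otimes w') \leq z(w) \otimes 1.
\end{equation}

A \emph{Kazhdan group} is a group with property (T), see \cite{BHV08}.
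Such a group is finitely generated, and there is a projection $p \in \cmax(G)$ such that $w(p)$ is the projection onto the invariant vectors of $w$, for every $w$ \cite{AW81}.
We refer to $p$ as the \emph{Kazhdan projection}.

\section{Admissible representations}\label{S:adm}

A unitary representation $w$ of $G$ will be called \emph{admissible} if $(\id \otimes w) \circ \de$ extends to a $*$-homomorphism of $\cenv(\fA)$, for every coaction $\de$ by $G$ on an operator algebra $\fA$.
We keep the representation $v$ on $K$ and the relation $\prec$ from (\ref{eq:prec}).
As $v$ is faithful on $\cmax(G)$, the group $G$ has the extension property if and only if $v$ is admissible.

\subsection{Transient elements}

We say that a positive element $x \in \cmax(G)$ is \emph{transient} if for every $\eps > 0$ there is a selfadjoint $b \in \cmax(G)$ with $x \prec b$ and $\chi(b) \leq \eps$.
We say that a sequence of positive operators $y_n \in \B(K^{\otimes n})$, $n \geq 1$, is \emph{negligible} if:
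\begin{enumerate}
\item $y_n \otimes 1 \leq y_{n+1}$ for all $n$; and
\item for every $\eps > 0$ there is a selfadjoint $b \in \cmax(G)$ with $\chi(b) \leq \eps$ and $y_n \leq b^{(n)}$ for all $n$.
\end{enumerate}
Sums and positive multiples of negligible sequences are negligible.
If $(y_n)$ is negligible and $h \in G$, then so is $\big( (v_h^{\otimes n})^* y_n v_h^{\otimes n} \big)$, as one sees by replacing $b$ with $u_h^* b u_h$.

Let $\de$ be a coaction by $G$ on a unital operator algebra $\fA$, and suppose that the inclusion $\pi_0 \colon \cenv(\fA) \to \B(H_0)$ is maximal on $\fA$.
Inductively choose
\begin{equation}\label{eq:tower}
\text{a maximal dilation $\pi_{n+1}$ of $(\pi_n \otimes v) \circ \de$ on a Hilbert space $H_{n+1} \supseteq H_n \otimes K$.}
\end{equation}
Every $\pi_n$ is a $*$-representation of $\cenv(\fA)$, and $H_0 \otimes K^{\otimes n} \subseteq H_n$.
If $s$ is a letter of degree $g$, then the compression of $\pi_{n+1}(s)$ to $H_n \otimes K$ is $\pi_n(s) \otimes v_g$.
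Hence the compression of $\pi_n(s)$ to $H_0 \otimes K^{\otimes n}$ is $s \otimes v_g^{\otimes n}$.
The next proposition controls the corner that this compression discards.

\begin{proposition}\label{P:corner}
Let $G$ be a discrete group, let $\de$ be a coaction by $G$ on a unital operator algebra $\fA$, and let $(\pi_n)$ be as in \textup{(\ref{eq:tower})}.
For every letter $s$ of degree $g$ and every $\eta \in H_0$ there is a negligible sequence $(d_n)$ such that
\[
\| \pi_n(s)(\eta \otimes \zeta) - s\eta \otimes v_g^{\otimes n} \zeta \|^2 = \sca{d_n \zeta, \zeta}
\foral \zeta \in K^{\otimes n}, n \geq 1.
\]
\end{proposition}

\begin{proof}
Define the operators
\[
R_n \colon K^{\otimes n} \to H_n; \zeta \mapsto \pi_n(s)(\eta \otimes \zeta)
\qand
d_n := R_n^* R_n - \|s\eta\|^2 1.
\]
The projection of $R_n \zeta$ onto $H_0 \otimes K^{\otimes n}$ is $s\eta \otimes v_g^{\otimes n}\zeta$, and so the identity in the statement is Pythagoras' Theorem.
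In particular $0 \leq d_n \leq \|s\|^2 \|\eta\|^2 1$.
The composition of $R_{n+1}$ with the projection onto $H_n \otimes K$ is $R_n \otimes v_g$.
Therefore $R_n^* R_n \otimes 1 \leq R_{n+1}^* R_{n+1}$, i.e., $d_n \otimes 1 \leq d_{n+1}$.

Fix $\eps > 0$.
For a finite set $F \subseteq G$ and an integer $k \geq 1$ let
\[
b_{F,k} := \eps 1 + k \sum_{h \in F} (1 - u_h)^*(1 - u_h).
\]
Since $\chi(b_{F,k}) = \eps$, it suffices to find one pair $(F,k)$ with $d_n \leq b_{F,k}^{(n)}$ for all $n$.
Suppose that there is none.
Then for each $i = (F,k)$ there are an $n_i \geq 1$ and a unit vector $\zeta_i \in K^{\otimes n_i}$ such that
\begin{equation}\label{eq:bad}
\sca{d_{n_i} \zeta_i, \zeta_i} > \eps + k \sum_{h \in F} \| \zeta_i - v_h^{\otimes n_i} \zeta_i \|^2.
\end{equation}
The left hand side is bounded, and so along the directed set of pairs we have
\[
\lim_i \sca{v_h^{\otimes n_i} \zeta_i, \zeta_i} = 1 \foral h \in G.
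\]
Let $\Psi_i \colon \cenv(\fA) \to \B(H_0)$ be the compression of $\pi_{n_i}$ to $H_0 \otimes \zeta_i \simeq H_0$.
This is a unital completely positive map, and
\[
\Psi_i(t) = \sca{v_h^{\otimes n_i} \zeta_i, \zeta_i} t \foral t \in \fA_h, h \in G.
\]
Thus every point-weak* cluster point of $(\Psi_i)$ agrees with $\pi_0$ on $\fA$, and so it equals $\pi_0$ by maximality.
By compactness, the net converges to $\pi_0$.
It follows that
\[
\sca{d_{n_i} \zeta_i, \zeta_i} = \sca{ (\Psi_i(s^*s) - s^*s) \eta, \eta} \longrightarrow 0,
\]
which contradicts (\ref{eq:bad}).
\end{proof}

We now slice the relations that hold in the C*-envelope.

\begin{proposition}\label{P:slice}
Let $G$ be a discrete group and let $\de$ be a coaction by $G$ on a unital operator algebra $\fA$.
Suppose that the inclusion $\cenv(\fA) \subseteq \B(H_0)$ is maximal on $\fA$.
If $c \in \ca(\de(\fA))$ satisfies $(\id \otimes \chi)(c) = 0$, then
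\[
x := (\omega_\xi \otimes \id)(c^*c) \in \cmax(G)
\]
is transient for every unit vector $\xi \in H_0$.
\end{proposition}

\begin{proof}
Let $(\pi_n)$ be as in (\ref{eq:tower}) and fix $\eps > 0$.
Choose a finite sum $c' = \sum_j m_j \otimes u_{\gamma_j}$, where $m_j$ is a word of degree $\gamma_j$, such that $\|c - c'\| < \eps$.
By applying $\id \otimes \chi$ we get $\| \sum_j m_j \| < \eps$.

First consider one word $m = s_k \cdots s_1$, with letters of degrees $g_k, \dots, g_1$.
Set $\eta_i := s_i \cdots s_1 \xi$ and $h_i := g_i \cdots g_1$, with $\eta_0 := \xi$ and $h_0 := e$.
For $\zeta \in K^{\otimes n}$ we have the telescoping sum
\begin{align*}
& \pi_n(m)(\xi \otimes \zeta) - m\xi \otimes v_{h_k}^{\otimes n} \zeta = \\
& \hspace{2cm} =
\sum_{i=1}^k \pi_n(s_k \cdots s_{i+1})
\Big( \pi_n(s_i) \big( \eta_{i-1} \otimes v_{h_{i-1}}^{\otimes n} \zeta \big) - s_i \eta_{i-1} \otimes v_{g_i}^{\otimes n} v_{h_{i-1}}^{\otimes n} \zeta \Big).
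\end{align*}
Let $(d_{i,n})_n$ be the negligible sequence that Proposition \ref{P:corner} provides for $s_i$ and $\eta_{i-1}$.
The square of the norm of the $i$-th summand is at most
\[
\|s_k \cdots s_{i+1}\|^2 \sca{ (v_{h_{i-1}}^{\otimes n})^* d_{i,n} v_{h_{i-1}}^{\otimes n} \zeta, \zeta }.
\]
We apply this to every $m_j$.
The total number of summands does not depend on $n$, and so the Cauchy--Schwarz inequality gives a negligible sequence $(y_n)$ such that
\[
\Big\| \pi_n\Big( \sum_j m_j \Big)(\xi \otimes \zeta) - \sum_j m_j \xi \otimes v_{\gamma_j}^{\otimes n} \zeta \Big\|^2 \leq \sca{y_n \zeta, \zeta}
\foral \zeta \in K^{\otimes n}, n \geq 1.
\]
Since $\pi_n$ is a $*$-representation of $\cenv(\fA)$, we have $\|\pi_n(\sum_j m_j)\| < \eps$.
Hence for a unit vector $\zeta$ we obtain
\[
\sca{x^{(n)} \zeta, \zeta}^{1/2}
= \| (\id \otimes v^{\otimes n})(c) (\xi \otimes \zeta) \|
\leq \eps + \Big\| \sum_j m_j \xi \otimes v_{\gamma_j}^{\otimes n} \zeta \Big\|
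\leq 2\eps + \sca{y_n \zeta, \zeta}^{1/2}.
\]
Choose a selfadjoint $b$ with $\chi(b) \leq \eps^2$ and $y_n \leq b^{(n)}$ for all $n$.
Then
\[
x^{(n)} \leq 8\eps^2 1 + 2 y_n \leq (8\eps^2 1 + 2b)^{(n)} \foral n \geq 1.
\]
Thus $x \prec 8\eps^2 1 + 2b$, while $\chi(8\eps^2 1 + 2b) \leq 10\eps^2$.
As $\eps$ was arbitrary, $x$ is transient.
\end{proof}

\subsection{Finite-dimensional test algebras}

In the opposite direction, a sequence as in (\ref{eq:prec}) can be turned into a coaction.

\begin{proposition}\label{P:test}
Let $G$ be a discrete group, and let $G_0$ be the subgroup generated by a finite set $F$ with $e \in F$.
Let $a, b \in \cmax(G_0)$ be selfadjoint with $a \prec b$.
Then there are a commutative unital operator algebra $\fA$ of dimension $|F| + 2$ and a coaction $\de$ by $G$ on $\fA$ with the following property: if $w$ is a unitary representation of $G$ and $(\id \otimes w) \circ \de$ extends to a $*$-homomorphism of $\cenv(\fA)$, then $w(a) \leq \chi(b) 1$.
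\end{proposition}

\begin{proof}
Let $(y_n)$ satisfy (\ref{eq:prec}).
By adding one scalar to $a$, $b$ and all the $y_n$, we may assume that $y_n \geq 1$.
Set
\[
L := \bigoplus_{n \geq 1} K^{\otimes n}, \quad
V_g := \bigoplus_{n \geq 1} v_g^{\otimes n}
\qand
y := \bigoplus_{n \geq 1} y_n,
\]
so that $y$ is bounded and $V(a) \leq y \leq V(b)$.
In $M_3(\B(L))$ define
\[
T_g := V_g E_{13} \text{ for } g \in F, \quad
S := y^{1/2} E_{23}
\qand
\fA := \spn\{1, S, T_g \mid g \in F\}.
\]
The spanning elements are linearly independent, and any product of two elements of $\{S\} \cup \{T_g \mid g \in F\}$ is zero.
Hence $\fA$ is a commutative algebra of dimension $|F| + 2$, and
\[
\de(1) := 1 \otimes 1, \quad \de(S) := S \otimes 1 \qand \de(T_g) := T_g \otimes u_g
\]
define a homomorphism whose spectral spaces span $\fA$.

We show that $\de$ is completely contractive.
Identify $L \otimes K$ with the subspace $L' := \bigoplus_{n \geq 2} K^{\otimes n}$ of $L$, which reduces $V$ and $y$.
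Then $V_g \otimes v_g = V_g|_{L'}$ and $y \otimes 1 \leq y|_{L'}$.
The inequality yields a contraction $C \in \B(L')$ with $y^{1/2} \otimes 1 = C y^{1/2}|_{L'}$.
Set
\[
C_1 := \operatorname{diag}(1, C, 1)
\qand
C_2 := \operatorname{diag}(0, (1 - CC^*)^{1/2}, 0).
\]
Writing $Z'$ for the restriction of $Z \in \fA$ to $L' \oplus L' \oplus L'$, we have
\[
(\id \otimes v) \circ \de(Z) = C_1 Z' C_1^* + C_2 Z' C_2^*,
\]
as can be checked on $1$, $S$ and the $T_g$.
Since $C_1 C_1^* + C_2 C_2^* = 1$, the right hand side is completely contractive in $Z$.
As $v$ is faithful, we conclude that $\de$ is a coaction.

Let $q \colon \ca(\fA) \to \cenv(\fA)$ be the canonical $*$-epimorphism.
Since $T_e^* T_g = V_g E_{33}$ for $g \in F$, we obtain a $*$-homomorphism
\[
U \colon \cmax(G_0) \to \cenv(\fA); c \mapsto q(V(c) E_{33}).
\]
For $Y := q(S^*S) = q(y E_{33})$ we have $U(a) \leq Y \leq U(b)$.
The map $q$ is isometric on $\fA$ and $V$ is faithful, so that
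\[
\Big\| \sum_{g \in F} q(T_g) \Big\| = \Big\| \sum_{g \in F} u_g \Big\| = |F|.
\]
Hence there is a state $\varphi$ on $\cenv(\fA)$ with $\sum_{g,h \in F} \varphi(q(T_h^* T_g)) = |F|^2$.
Every summand has modulus at most one and thus equals one.
In particular the contractions $U(u_g)$, for $g \in F$, fix the cyclic vector of $\varphi$, and so do their adjoints.
Therefore $\varphi \circ U = \chi$ on $\cmax(G_0)$.

Now suppose that a $*$-homomorphism $\Theta$ of $\cenv(\fA)$ extends $(\id \otimes w) \circ \de$.
Then $\Theta(Y) = Y \otimes 1$, and $\Theta(U(u_g)) = U(u_g) \otimes w_g$ for all $g \in F$ and hence for all $g \in G_0$.
By applying the positive map $(\varphi \otimes \id) \circ \Theta$ to $U(a) \leq Y$, and the state $\varphi$ to $Y \leq U(b)$, we get
\[
w(a) \leq \varphi(Y) 1 \leq \chi(b) 1. \qedhere
\]
\end{proof}

\subsection{The characterisation}

Theorem A is the case $w = v$ of the following result.
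Note that it holds for every choice of $v$.

\begin{theorem}\label{T:char}
Let $G$ be a discrete group and let $w$ be a unitary representation of $G$.
The following are equivalent:
\begin{enumerate}
\item $w$ is admissible.
\item $(\id \otimes w) \circ \de$ extends to a $*$-homomorphism of $\cenv(\fA)$ for every coaction $\de$ by $G$ on a finite-dimensional commutative unital operator algebra $\fA$.
\item If $a \prec b$, then $w(a) \leq \chi(b) 1$.
\item $w(x) = 0$ for every transient $x \in \cmax(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is clear that (i) implies (ii), and that (iii) implies (iv).

Suppose that (ii) holds, and let $a \prec b$ and $\eps > 0$.
Choose selfadjoint $a', b'$ in the group algebra $\bC G$ with
\[
a - \eps 1 \leq a' \leq a \qand b \leq b' \leq b + \eps 1.
\]
Then $a' \prec b'$.
By Proposition \ref{P:test}, for a finite set that contains $e$ and the supports of $a'$ and $b'$, we have $w(a') \leq \chi(b') 1$.
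Thus $w(a) \leq (\chi(b) + 2\eps) 1$, and (iii) follows.

Suppose that (iv) holds, and let $\de$ be a coaction by $G$ on an operator algebra $\fA$.
By passing to the unitisation we may assume that $\fA$ is unital.
Represent $\cenv(\fA) \subseteq \B(H_0)$ so that the inclusion is maximal on $\fA$.
Let $c \in \ca(\de(\fA))$ with $(\id \otimes \chi)(c) = 0$.
For a unit vector $\xi \in H_0$ and a vector $\zeta$ in the space of $w$, Proposition \ref{P:slice} gives
\[
\| (\id \otimes w)(c) (\xi \otimes \zeta) \|^2 = \sca{ w\big( (\omega_\xi \otimes \id)(c^*c) \big) \zeta, \zeta } = 0,
\]
and so $(\id \otimes w)(c) = 0$.
Hence the restriction of $\id \otimes w$ to $\ca(\de(\fA))$ factors through the $*$-epimorphism $\id \otimes \chi \colon \ca(\de(\fA)) \to \cenv(\fA)$.
The resulting $*$-homomorphism extends $(\id \otimes w) \circ \de$, and this proves (i).
\end{proof}

\section{The extension problem}\label{S:ext}

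\subsection{Groups with the extension property}

We begin with a source of admissible representations.

\begin{proposition}\label{P:trace}
Let $G$ be a discrete group and let $\tau$ be an amenable trace on $\cmax(G)$.
Then the GNS representation of $\tau$ is admissible.
In particular, every transient element belongs to $\Jfd$.
\end{proposition}

\begin{proof}
Let $x$ be transient, and suppose that $x \prec b$ through a sequence $(y_n)$.
Then
\[
x^{(1)} \otimes 1 \leq y_1 \otimes 1 \leq y_2 \leq b^{(2)}.
\]
Since $v \otimes v$ is faithful on $\cmax(G) \otimes \cmax(G)$, this means that $x \otimes 1 \leq \Delta(b)$.
We have $\mu_\tau \circ \Delta = \chi$, and so $\tau(x) \leq \chi(b)$.
Hence $\tau(x) = 0$.
As $\tau$ is a trace and $x$ is positive, the GNS representation of $\tau$ annihilates $x$, and Theorem \ref{T:char} applies.
The last assertion follows by considering the normalised traces of the finite-dimensional representations.
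\end{proof}

\begin{corollary}\label{C:rf}
Let $G$ be a residually finite group and let $\de$ be a coaction by $G$ on an operator algebra $\fA$.
Then there is a conditional expectation of $\cenv(\fA)$ onto $[\cenv(\fA)]_e$ that annihilates $[\cenv(\fA)]_g$ for all $g \neq e$.
\end{corollary}

\begin{proof}
The canonical trace is a weak*-limit of traces of finite quotients, and so it is amenable.
Thus $(\id \otimes \la) \circ \de$ extends to $\cenv(\fA)$.
Slicing the extension by the canonical trace of $\ca_\la(G)$ gives the conditional expectation.
\end{proof}

Next we pass to group extensions.
The algebra $\fB$ below is the crossed product by a coaction of the quotient group, a construction that also underlies \cite{BBD}.

\begin{proposition}\label{P:extension}
Let $G$ be a discrete group and let $N$ be a normal subgroup such that $Q := G/N$ is amenable.
If $N$ has the extension property, then so does $G$.
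\end{proposition}

\begin{proof}
Let $\de$ be a coaction by $G$ on an operator algebra $\fA$, which we may assume to be unital, and set $\O := \cenv(\fA)$.
Let $\sigma$ be the representation of $G$ on $\ell^2(Q)$ by left translations.
As $Q$ is amenable, $\ca_\la(Q)$ is nuclear and has a trivial character $\chi_Q$.
By Proposition \ref{P:trace} there is a $*$-homomorphism
\[
\Theta \colon \O \to \O \otimes \ca_\la(Q); s \mapsto s \otimes \sigma_g \foral s \in \fA_g, g \in G,
\]
and it is injective since $(\id \otimes \chi_Q) \circ \Theta = \id$.
Inside $\O \otimes \K(\ell^2(Q))$ consider the operator algebra
\[
\fB := \ol{\spn}\{ s \otimes E_{gr, r} \mid s \in \fA_g, g \in G, r \in Q \},
\]
and set $\D := \ca(\fB)$ and $f_r := 1 \otimes E_{r,r} \in \fB$.
Then $\D$ is densely spanned by the elements $\Theta(m) f_r = m \otimes E_{gr, r}$, where $m$ is a word of degree $g$.
Hence the finite sums of the $f_r$ form an approximate unit of $\D$, and $\Theta(\O)$ consists of multipliers of $\D$.
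Moreover, every element of $f_r \D f_r$ has the form $c \otimes E_{r,r}$ for some $c \in \O$ with $\Theta(c) = c \otimes 1$.

We claim that the canonical $*$-epimorphism $q \colon \D \to \cenv(\fB)$ is injective.
Let $\ol{q}$ be its extension to the multiplier algebras.
For $s \in \fA$ and a finite sum $f$ of the $f_r$ we have $\Theta(s) f \in \fB$, and so
\[
\| \ol{q}(\Theta(s)) \| \geq \sup_f \| q(\Theta(s) f) \| = \sup_f \| \Theta(s) f \| = \|s\|.
\]
The same holds for matrices over $\fA$.
Thus $\ol{q} \circ \Theta$ is completely isometric on $\fA$, and therefore injective on $\O$.
Now let $d \in \ker q$ and $r \in Q$, and write $f_r d^* d f_r = c \otimes E_{r,r}$ as above.
The right translations of $Q$ implement automorphisms of $\D$ that preserve $\fB$, and hence they preserve the Shilov ideal $\ker q$.
Consequently $\Theta(c) f_t = c \otimes E_{t,t} \in \ker q$ for all $t \in Q$.
It follows that $\ol{q}(\Theta(c)) = 0$, and so $c = 0$.
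Thus $d f_r = 0$ for all $r \in Q$, which proves the claim.

By tensoring $\de$ with the identity map of $\K(\ell^2(Q))$ we obtain a completely contractive homomorphism
\[
\de' \colon \fB \to \O \otimes \K(\ell^2(Q)) \otimes \cmax(G); s \otimes E_{gr,r} \mapsto s \otimes E_{gr,r} \otimes u_g \foral s \in \fA_g.
\]
Choose a section $\theta \colon Q \to G$, and consider the unitary multiplier $W := \sum_{r \in Q} f_r \otimes u_{\theta(r)}$.
Then
\[
W^* \de'(s \otimes E_{gr,r}) W = s \otimes E_{gr,r} \otimes u_{\theta(gr)^{-1} g \theta(r)},
\quad \text{where } \theta(gr)^{-1} g \theta(r) \in N.
\]
Hence $\ad_{W^*} \circ \de'$ is a coaction by $N$ on $\fB$.
By the hypothesis and the claim, it extends to a $*$-homomorphism of $\D$, and therefore so does $\de'$.
The extension of $\de'$ is non-degenerate since it sends $f_r$ to $f_r \otimes 1$.
By passing to the multiplier algebras and composing with $\Theta$, we get a $*$-homomorphism of $\O$ such that
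\[
s \mapsto s \otimes \sigma_g \otimes u_g \foral s \in \fA_g, g \in G.
\]
Its range lies in $\O \otimes \ca_\la(Q) \otimes \cmax(G)$, and its composition with $\id \otimes \chi_Q \otimes \id$ extends $\de$.
\end{proof}

\begin{theorem}\label{T:positive}
Let $G$ be a discrete group.
\begin{enumerate}
\item If no non-zero positive element of $\cmax(G)$ is annihilated by all amenable traces, then $G$ has the extension property.
This applies when $\cmax(G)$ is residually finite-dimensional.
\item The extension property passes to subgroups, to directed unions and to extensions with amenable quotient.
\item If $G$ has a free normal subgroup with amenable quotient, then $G$ has the extension property.
\end{enumerate}
\end{theorem}

\begin{proof}
For item (i), Proposition \ref{P:trace} shows that zero is the only transient element, and so $v$ is admissible by Theorem \ref{T:char}.

For item (ii), a coaction by a subgroup $G_0$ of $G$ is also a coaction by $G$, and its extension takes values in $\cenv(\fA) \otimes \cmax(G_0)$.
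Thus the property passes to subgroups.
A coaction on a finite-dimensional algebra has finitely many non-zero spectral spaces, and so it is a coaction by a finitely generated subgroup.
Hence directed unions are covered by condition (ii) of Theorem \ref{T:char}.
Extensions are covered by Proposition \ref{P:extension}.

For item (iii), Choi \cite{Cho80} has shown that $\cmax(\bF_2)$ is residually finite-dimensional.
Every free group is a directed union of groups that embed in $\bF_2$, and so items (i) and (ii) apply.
\end{proof}

\begin{remark}
Item (iii) includes groups that are not residually finite, since it covers all Baumslag--Solitar groups.
Indeed, the kernel of the natural homomorphism from such a group to the affine group of $\bQ$ acts freely on the Bass--Serre tree.
We do not know whether $\bF_2 \times \bF_2$ has the extension property.
\end{remark}

\subsection{Kazhdan groups}

In the presence of property (T) we can identify all transient elements.

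\begin{theorem}\label{T:kazhdan}
Let $G$ be a Kazhdan group with Kazhdan projection $p$.
Then $x \prec \|x\| (1 - p)$ for every positive $x \in \Jfd$, and a unitary representation of $G$ is admissible if and only if it annihilates $\Jfd$.
In particular, $G$ has the extension property if and only if $\cmax(G)$ is residually finite-dimensional.
\end{theorem}

\begin{proof}
Let $x \in \Jfd$ be positive and set
\[
y_n := \|x\| \big( 1 - z(v^{\otimes n}) \big).
\]
By (\ref{eq:z}) we have $y_n \otimes 1 \leq y_{n+1}$.
The operator $x^{(n)}$ vanishes on every finite-dimensional subrepresentation of $v^{\otimes n}$, and so $x^{(n)} \leq y_n$.
Every invariant vector lies in a finite-dimensional subrepresentation, and so $p^{(n)} \leq z(v^{\otimes n})$, which gives $y_n \leq \|x\| (1-p)^{(n)}$.
Therefore $x \prec \|x\|(1-p)$.
Since $\chi(p) = 1$, the element $x$ is transient.
Together with Proposition \ref{P:trace}, this shows that the transient elements are exactly the positive elements of $\Jfd$.
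The remaining assertions follow from Theorem \ref{T:char}.
\end{proof}

\begin{corollary}\label{C:sl3}
There is a coaction by $\SL_3(\bZ)$ on a five-dimensional commutative unital operator algebra that does not extend to the C*-envelope.
\end{corollary}

\begin{proof}
The group $G = \SL_3(\bZ)$ has property (T) \cite{BHV08}, and Bekka \cite{Bek99} has shown that $\cmax(G)$ is not residually finite-dimensional.
Choose a positive $x \in \Jfd$ of norm one, so that $x \prec 1 - p$.
The elementary matrix $1 + E_{12}$ and a cyclic permutation matrix generate $G$, as conjugates and commutators produce all the $1 + E_{ij}$ with $i \neq j$.
Let $F$ consist of these two elements and $e$, and apply Proposition \ref{P:test} to $a = x$ and $b = 1-p$.
If the resulting coaction extended, then we would have $x \leq \chi(1-p) 1 = 0$, which is false.
\end{proof}

\begin{remark}
There are also hyperbolic groups without the extension property.
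By \cite{BeO08} there is a hyperbolic group $G$ with a normal Kazhdan subgroup $N$ such that $G/N \simeq \SL_3(\bZ)$.
Then $G$ is a Kazhdan group.
The Kazhdan projection of $N$ is central in $\cmax(G)$ and cuts out a copy of $\cmax(\SL_3(\bZ))$, and so $\cmax(G)$ is not residually finite-dimensional.
\end{remark}

\subsection{Product systems}

We use the framework of \cite{KP}.
Let $P$ be a unital subsemigroup of a discrete group $\Gamma$.
A \emph{product system} over $P$ is a family $X = \{X_r\}_{r \in P}$ of closed subspaces of a C*-algebra such that $X_e$ is a C*-algebra, $X_r X_s \subseteq X_{rs}$ and $X_r^* X_{rs} \subseteq X_s$.
A \emph{representation} of $X$ is a family $t = \{t_r\}_{r \in P}$ of linear maps that preserves these two operations, with $t_e$ a $*$-homomorphism.
It is \emph{injective} if $t_e$ is injective, and \emph{equivariant} if $t_r(\xi) \mapsto t_r(\xi) \otimes u_r$ extends to a $*$-homomorphism of the C*-algebra generated by $t$.
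The universal representation has both properties, and it generates the Toeplitz algebra $\T(X)$.

Let $\TF(X)$ be the quotient of $\T(X)$ by the ideal generated by the elements of degree $e$ that vanish in the Fock representation.
A representation is \emph{Fock covariant} if it factors through $\TF(X)$.
We write $\TF(X)^+$ for the closed linear span of the images of the $X_r$ in $\TF(X)$.
The coaction by $\Gamma$ on $\T(X)$ descends to $\TF(X)$ \cite[Section 3.1]{KP}, and it restricts to a coaction on the operator algebra $\TF(X)^+$.

Consider a product of elements taken from spaces of the form $t_r(X_r)$, which have degree $r$, and $t_r(X_r)^*$, which have degree $r^{-1}$.
If the factors have degrees $g_k, \dots, g_1$, then the \emph{domain} of the product is
\[
\{ r \in P \mid g_i \cdots g_1 r \in P \foral i = 1, \dots, k \}.
\]
These sets, together with $\emptyset$, are the constructible right ideals of $P$.
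The core $\BK_{\Bx, t}$ is the closed linear span of the products of total degree $e$ and domain $\Bx$.
By \cite[Theorem 3.2]{KP}, an equivariant injective representation $t$ is Fock covariant if and only if:
\begin{itemize}
\item[(F1)] $\BK_{\emptyset, t} = (0)$; and
\item[(F2)] whenever $\{\Bx_1, \dots, \Bx_n\}$ is a $\cap$-closed family of constructible right ideals with non-empty union, and $b_i \in \BK_{\Bx_i, t}$ satisfy $\big( \sum_{i : r \in \Bx_i} b_i \big) t_r(X_r) = (0)$ for every $r \in \bigcup_i \Bx_i$, we have $\sum_i b_i = 0$.
\end{itemize}

Now let a discrete group $G$ act on a unital C*-algebra $B$.
Let $D$ be the full crossed product, with canonical unitaries $U_g$, and let
\[
\psi \colon \cmax(G) \to D; u_g \mapsto U_g.
\]
Inside $\T := \cmax(G) \oplus M_2(D)$ we define
\begin{equation}\label{eq:X}
X_{(g,0)} := \bC (u_g \oplus U_g E_{11}) + (0 \oplus B U_g E_{22}),
\quad
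X_{(g,1)} := 0 \oplus B U_g E_{12},
\end{equation}
and $X_{(g,n)} := (0)$ for $n \geq 2$.
Matrix multiplication shows that $X$ is a product system over $G \times \bZ_+ \subseteq G \times \bZ$, and that it generates $\T$.

\begin{proposition}\label{P:fock}
Let $G$ be a discrete group acting on a unital C*-algebra $B$, and let $X$ be the product system of \textup{(\ref{eq:X})}.
Then $\TF(X) \simeq \T$ canonically, and
\[
\TF(X)^+ = \left\{ c \oplus \begin{bmatrix} \psi(c) & d \\ 0 & d' \end{bmatrix} \;\middle|\; c \in \cmax(G); d, d' \in D \right\}.
\]
\end{proposition}

\begin{proof}
First we show that the inclusion $\iota \colon X \to \T$ is the universal representation.
Given a representation $t$, set
\[
W_g := t_{(g,0)}(u_g \oplus U_g E_{11}), \quad
s_1 := t_{(e,1)}(0 \oplus E_{12})
\qand
s_2 := t_{(e,0)}(0 \oplus E_{22}).
\]
Then $W_e$ and $s_2$ are orthogonal projections, and $W$ is a unitary representation of $G$ on the range of $W_e$.
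By the universal property of $D$ there is a $*$-representation $\rho$ of $D$ on the range of $s_2$ with $\rho(b U_g) = t_{(g,0)}(0 \oplus b U_g E_{22})$.
We have $s_1^* s_1 = s_2$ and $W_g s_1 = s_1 \rho(U_g)$, and so $s_1 s_1^*$ is a subprojection of $W_e$ that commutes with $W$.
Therefore
\[
c \oplus [d_{ij}] \mapsto W(c)(W_e - s_1 s_1^*) + \sum_{i,j=1}^2 s_i \rho(d_{ij}) s_j^*
\]
is a $*$-representation of $\T$, and it extends $t$.
Hence $\T \simeq \T(X)$, and in particular $\iota$ is equivariant and injective.

It remains to verify (F1) and (F2) for $\iota$.
The domain of every product is one of the sets $\Bx_n := G \times (n + \bZ_+)$, which gives (F1).
The factors of $\bZ$-degree $0$ are diagonal, and those of $\bZ$-degree $1$ and $-1$ are supported on $E_{12}$ and $E_{21}$, respectively.
Thus the factors of $\bZ$-degree $1$ and $-1$ alternate in a non-zero product.
Consider such a product of total degree $(e,0)$.
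If its rightmost off-diagonal factor has $\bZ$-degree $-1$, then its domain is $\Bx_1$ and it lies in $0 \oplus B E_{11}$.
In all other cases its domain is $\Bx_0$ and it lies in $X_{(e,0)}$.
Hence
\[
\BK_{\Bx_0, \iota} \subseteq X_{(e,0)}, \quad
\BK_{\Bx_1, \iota} \subseteq 0 \oplus B E_{11}
\qand
\BK_{\Bx_n, \iota} = (0) \text{ for } n \geq 2.
\]
Consequently only two terms $b_0 \in \BK_{\Bx_0, \iota}$ and $b_1 \in \BK_{\Bx_1, \iota}$ can contribute to (F2), where we take a term to be zero if its ideal is not in the family.
If $\Bx_0$ is in the family, then the test at $r = (e,0)$ gives $b_0 X_{(e,0)} = (0)$, and so $b_0 = 0$.
If $\Bx_1$ is in the family, then the test at $r = (e,1)$ now gives $b_1 (0 \oplus E_{12}) = 0$, and so $b_1 = 0$.
Thus $\iota$ is Fock covariant and $\TF(X) = \T(X)$.
The description of $\TF(X)^+$ follows from (\ref{eq:X}).
\end{proof}

\begin{theorem}\label{T:ps}
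Let $G$ be a Kazhdan group.
The coaction by $G \times \bZ$ on $\TF(X)^+$ extends to the C*-envelope for every product system $X$ over $G \times \bZ_+$ if and only if $\cmax(G)$ is residually finite-dimensional.
\end{theorem}

\begin{proof}
If $\Jfd = (0)$, then $G \times \bZ$ has the extension property by Theorem \ref{T:positive}.

Conversely, suppose that $\Jfd \neq (0)$.
Let $w$ be the direct sum of a set of representatives of the infinite-dimensional irreducible representations of $G$, acting on $H_w$.
Note that $w$ is weakly mixing.
Let $G$ act on $B := \B(H_w)$ by conjugation with $w$, and let $X$ be the product system of (\ref{eq:X}).
Write $q \colon \T \to \cenv(\TF(X)^+)$ for the canonical $*$-epimorphism, and $p$ for the Kazhdan projection.

First we show that $q(p \oplus 0) \neq 0$.
If $\psi(p) \neq 0$, then some covariant representation has an invariant unit vector, and so $\B(H_w)$ has a $G$-invariant state.
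By \cite[Theorem 5.1]{Bek90} this is equivalent to $w \otimes \ol{w}$ having almost invariant vectors.
Property (T) then gives a non-zero invariant vector for $w \otimes \ol{w}$, contrary to weak mixing.
Hence $\psi(p) = 0$.
By Proposition \ref{P:fock}, the element $p \oplus 0$ then belongs to $\TF(X)^+$, where $q$ is isometric.

Next we show that $q(\Jfd \oplus 0) = (0)$.
The pair $(\id_B, w)$ is covariant, and so $\ker \psi \subseteq \ker w$.
Thus an element of $\Jfd \cap \ker \psi$ vanishes in every irreducible representation, i.e., $\Jfd \cap \ker \psi = (0)$.
It follows that
\[
\|c\| = \max \big\{ \|c + \Jfd\|, \|\psi(c)\| \big\}
\leq \max \left\{ \|c + \Jfd\|, \left\| \begin{bmatrix} \psi(c) & d \\ 0 & d' \end{bmatrix} \right\| \right\}
\]
for all $c \in \cmax(G)$ and $d, d' \in D$, and likewise at every matrix level.
Therefore the quotient map by $\Jfd \oplus 0$ is completely isometric on $\TF(X)^+$, and this ideal is contained in the Shilov ideal $\ker q$.

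Finally, let $\de$ be the coaction by $G \times \bZ$ on $\T$.
The element
\begin{equation}\label{eq:ug}
u_g \oplus 0 = (u_g \oplus U_g E_{11}) - (0 \oplus U_g E_{12})(0 \oplus E_{12})^*
\end{equation}
has degree $(g,0)$.
Since $p u_g = p$, we obtain
\[
\big( (p \oplus 0) \otimes 1 \big) \de(x \oplus 0) = (p \oplus 0) \otimes x \foral x \in \cmax(G).
\]
For a non-zero $x \in \Jfd$ we deduce that $(q \otimes \id)(\de(x \oplus 0)) \neq 0$, whereas $q(x \oplus 0) = 0$.
An extension $\de_{\textup{env}}$ to the C*-envelope would satisfy $\de_{\textup{env}} \circ q = (q \otimes \id) \circ \de$ on $\TF(X)^+$, and hence on $\T$.
Thus no extension exists.
\end{proof}

\begin{remark}
Suppose that the Kazhdan group $G$ is not residually finite; the infinite simple Kazhdan groups of \cite{CR09} are examples.
By Malcev's Theorem there is a $g \neq e$ with $1 - u_g \in \Jfd$.
In the proof above we then have $q(u_g \oplus 0) = q(1 \oplus 0) \neq 0$.
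By (\ref{eq:ug}), the subspaces of degrees $(g,0)$ and $(e,0)$ of the C*-envelope have a non-zero intersection.
Hence even the algebraic grading can be lost, and the hypothesis on $G$ cannot be dropped from Corollary \ref{C:rf}.
\end{remark}

\begin{remark}\label{R:haong}
The algebra $\TF(X)^+$ of Proposition \ref{P:fock} is the tensor algebra of the C*-correspondence $D$ over $\cmax(G) \oplus D$, with left action through $\psi$.
This is the full crossed product by $G$ of the C*-correspondence $B$ over $\bC \oplus B$.
Katsoulis and Kribs \cite{KK06} have shown that the C*-envelope of the tensor algebra of a C*-correspondence is its Cuntz--Pimsner algebra.
Thus the proof of Theorem \ref{T:ps} gives a full crossed product correspondence whose Cuntz--Pimsner algebra does not admit the dual coaction.
This is a more severe failure than that of the full Hao--Ng isomorphism \cite{DT26, MS26}, as it also excludes a canonical isomorphism with any other crossed product that carries a dual coaction.
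By Theorem \ref{T:positive} it never occurs for a free-by-amenable group.
\end{remark}

\end{document}
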